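# Gravity Stokes interfaces: global regularity for equal viscosities, and finite-time corners for every viscosity contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gancedo, Granero-Belinchón and Salguero proved that every periodic $C^{1,\gamma}$ interface between two Stokes fluids of equal viscosity stays regular for all time under gravity. We extend this to all endpoint Hölder classes, to Sobolev classes and to analytic curves, with a single exponential bound in each Hölder or Sobolev norm. For arbitrary viscosities we prove a lower bound on the lifespan that diverges as the contrast vanishes. Our main result is that equality of the viscosities is necessary for global regularity. For every viscosity ratio other than one, an explicit stably stratified $C^{1,\gamma}$ graph of arbitrarily small slope develops a corner in finite time.

## 1. Introduction

### 1.1 The problem

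Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. A $C^1$ curve $z:\mathbb R\to\mathbb R^2$ with $z(\alpha+2\pi)=z(\alpha)+(2\pi,0)$ is *admissible* if it satisfies the arc-chord condition
$$\ell^{-1}|\alpha-\beta|\le |z(\alpha)-z(\beta)|\le \ell|\alpha-\beta| .$$
We write $\ell(z)$ for the least such $\ell$. The curve divides $\mathbb T\times\mathbb R$ into an upper region $\Omega^+$ and a lower region $\Omega^-$. On these the density $\rho$ and viscosity $\mu$ take constant values $\rho^\pm$ and $\mu^\pm>0$. The motion is governed by
$$-\operatorname{div}\big(\mu(\nabla u+\nabla u^T)\big)+\nabla\Pi=-\rho e_2,\qquad \operatorname{div}u=0,\qquad \partial_tz=u\circ z, \tag{1}$$
with $\nabla u\in L^2(\mathbb T\times\mathbb R)$. The Stokes equations hold in distributions, so velocity and traction are continuous across the interface.

The curve determines $u$ up to a constant vector. This follows from the energy identity, Korn's identity, and the density of compactly supported solenoidal fields in the seminorm $\|\nabla u\|_{L^2}$. The constant only translates the interface. We fix it by formula (7) below, which agrees with [1] when $\mu^+=\mu^-$.

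Set
$$\bar\mu=\frac{\mu^++\mu^-}2,\qquad A=\frac{\mu^+-\mu^-}{\mu^++\mu^-}\in(-1,1),\qquad g=\frac{\rho^--\rho^+}{\bar\mu}\ne0 .$$
The stratification is Rayleigh–Taylor stable when $g>0$.

### 1.2 Previous results

For $A=0$, the main theorem of [1] gives a global solution for every admissible $z_0\in C^{1,\gamma}$, every $\gamma\in(0,1)$, and either sign of $g$. That paper also treats $C^{k,\gamma}$ regularity for $0<\gamma<1$, and weak solutions from rougher data. Stability of the flat interface is proved in [2]. Turning and infinite-time growth are proved in [3].

For patches with constant viscosity, Grayer [4] propagated boundary regularity up to $C^{2,\gamma}$, and Lazar, Xue and Yang [5] propagated $C^{k,\gamma}$ for all $k$. Miao and Yang [6] treat three dimensions and also discuss $W^{k,\infty}$ boundaries.

For $A\neq0$, short-time existence for smoother interfaces goes back to Antontsev, Meirmanov and Solonnikov [7]. With surface tension, Böhme and Matioc [8] prove local well-posedness and stability of flat interfaces. For unforced Navier–Stokes flow with small viscosity contrast, Gancedo and García-Juárez [9] prove global regularity of the interface. Cusps are known to form in one-phase Stokes flow driven by a point sink [10]. To my knowledge, it was open whether the theorem of [1] holds for any $A\ne0$.

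### 1.3 Results

Let $\mathcal B$ be $C^{k,\gamma}(\mathbb T)$ with $k\ge0$ and $0\le\gamma\le1$, where $C^{k,0}=C^k$, or $W^{k,p}(\mathbb T)$ with $k\ge1$ and $1\le p\le\infty$. Let $\mathcal B^1$ be the space of periodic $f$ with norm $\|f\|_\infty+\|f'\|_{\mathcal B}$. The admissible curves with $z'\in\mathcal B$ form an open set $\mathcal O_{\mathcal B}$ in an affine space over $\mathcal B^1$. A *solution* is a $C^1$ path in $\mathcal O_{\mathcal B}$ satisfying (1).

**Theorem 1 (equal viscosities).** Let $A=0$ and $z_0\in\mathcal O_{\mathcal B}$. There is a unique solution for all $t\in\mathbb R$. It depends analytically on $(t,z_0)$ and satisfies
$$\ell(z(t))\le \ell(z_0)e^{C|gt|},\qquad \|z'(t)\|_{\mathcal B}\le e^{C|gt|}\big(\|z_0'\|_{\mathcal B}+\ell(z_0)^n\big),$$
where $C$ and $n$ depend only on $\mathcal B$. If $z_0$ is real analytic, so is every $z(t)$.

**Theorem 2 (arbitrary viscosities).** Let $|A|<1$, $0<\gamma<1$, and let $z_0\in C^{1,\gamma}$ be admissible. There is a unique maximal $C^{1,\gamma}$ solution, and it depends analytically on $(t,z_0)$. Its lifespan satisfies
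$$|g|\,T_*\ge c\log\frac1{|A|}-C\log\big(\ell(z_0)+\|z_0'\|_{C^\gamma}\big),$$
where $c,C>0$ depend only on $\gamma$.

**Theorem 3 (corner formation).** There are absolute constants $c_0,\delta_0,c,C>0$ with the following property. Let
$$g>0,\qquad A\ne0,\qquad 0<\delta\le\delta_0,\qquad 0<\gamma\le \frac{c_0|A|\delta}{|\log\delta|},$$
and let $z_0(\alpha)=(\alpha,h_0(\alpha))$, where
$$h_0(\alpha)=-\operatorname{sgn}(A)\,\delta\,|\sin(\alpha/2)|^{1+\gamma}.$$
Then the $C^{1,\gamma}$ solution has a finite lifespan:
$$gT_*\le C\delta^{-2}e^{-c|A|\delta/\gamma}.$$
For $0\le t<T_*$ the interface is the graph of an even function $h(\cdot,t)$ with $|h_x|\le C\delta$. As $t\uparrow T_*$, the functions $h(\cdot,t)-h(0,t)$ converge uniformly to an even function $h_*$ that is $C^1$ on $(0,2\pi)$ and satisfies
$$\frac{c\gamma}{|A|}\le-\operatorname{sgn}(A)\,h_*'(x)\le C\delta\qquad(0<x\le1).$$

Thus the limiting slope has opposite signs on the two sides of $x=0$ and stays bounded away from zero there. The singularity is therefore independent of the parametrization. By Arzelà–Ascoli, $\|h_x(t)\|_{C^\beta}\to\infty$ for every $\beta>0$.

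**Corollary.** Fix $\mu^\pm>0$. Problem (1) is globally well posed for all admissible $C^{1,\gamma}$ data, all $\gamma\in(0,1)$ and all densities if and only if $\mu^+=\mu^-$.

We do not decide whether smooth data blow up, or whether blow-up occurs forward in time when $g<0$.

**The mechanism.** Gravity compresses the interface towards its point of symmetry and steepens it. A steeper notch in the more viscous fluid concentrates the strain, as in Williams' corner solutions [11], and this accelerates the steepening. We isolate the leading part of the strain in the manner of Kiselev and Šverák [12]. The use of a small Hölder exponent follows Elgindi [13]. The relabelling arguments follow Ebin and Marsden [14] and Angenent [15].

**Conventions.** Rescaling time, and reversing it if necessary, we take $g=1$. We write $a^\perp=(-a_2,a_1)$ and $a\times b=a_1b_2-a_2b_1$. Constants $c,C$ and exponents $n$ may change from line to line. We use the standard fact that a locally bounded map into one of our complexified function spaces, or into the operators on it, is holomorphic if its point evaluations are.

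## 2. The gravity field and the proof of Theorem 1

The periodic Stokeslet [1, 2] is
$$\mathcal S(y)=\frac{\log(2D)}{8\pi}I-\frac{y_2}{8\pi D}\begin{pmatrix}-\sinh y_2&\sin y_1\\ \sin y_1&\sinh y_2\end{pmatrix},\qquad D=\cosh y_2-\cos y_1 .$$
Put $E=\mathcal Se_2$. As observed in [1], $E$ decays exponentially as $|y_2|\to\infty$. The formula shows that its derivatives do too, that $\int E=0$, and that $|\nabla^jE(y)|\le C_j|y|^{-j}$ near $0$ for $j\ge1$.

The velocity for the constant viscosity $\bar\mu$ is $V=\bar\mu^{-1}E*\rho$. Since $E,\nabla E\in L^1$,
$$\|V\|_\infty+\|\nabla V\|_\infty\le C_0 \tag{2}$$
with an absolute constant $C_0$. The rows of $\mathcal S$ are divergence free, so the divergence theorem gives
$$V(x)=\int_{\mathbb T}\mathcal S(x-z(\beta))z'^\perp(\beta)z_2(\beta)\,d\beta,\qquad \nabla V(x)=-\int_{\mathbb T}E(x-z(\beta))\otimes z'^\perp(\beta)\,d\beta. \tag{3}$$

We use the usual product, composition and interpolation inequalities:
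$$\|f_1f_2\|_{\mathcal B}\le C\big(\|f_1\|_\infty\|f_2\|_{\mathcal B}+\|f_2\|_\infty\|f_1\|_{\mathcal B}\big),$$
$$\|\Theta(\cdot,f)\|_{\mathcal B}\le C\|\Theta\|_{C^n}(1+\|f\|_\infty)^n(1+\|f\|_{\mathcal B}),$$
$$\|f\|_{\mathcal B}\le\varepsilon\|f'\|_{\mathcal B}+C\varepsilon^{-n}\|f\|_\infty\qquad(0<\varepsilon\le1).$$
Note that $\|z'\|_{\mathcal B}\ge c$, because $z'$ has mean $e_1$.

**Lemma 4.** The map $z\mapsto V\circ z$ is analytic from $\mathcal O_{\mathcal B}$ to $\mathcal B^1$, and
$$\|(V\circ z)'\|_{\mathcal B}\le C\|z'\|_{\mathcal B}+C\ell(z)^n. \tag{4}$$

*Proof.* Write $\ell=\ell(z)$. For $|\tau|\le\pi$ put $w_\tau(\alpha)=\int_0^1z'(\alpha-\theta\tau)\,d\theta$. Then $z(\alpha)-z(\alpha-\tau)=\tau w_\tau(\alpha)$ and $\|w_\tau\|_{\mathcal B}\le\|z'\|_{\mathcal B}$. We have
$$\mathcal S(\tau w)=\frac{\log|\tau|}{4\pi}I+\Theta(\tau,w),$$
where $\Theta$ is analytic wherever the entire function $D(\tau w)/\tau^2$ is positive.

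The distance from $\tau w_\tau$ to $2\pi\mathbb Z\times\{0\}$ is at least $|\tau|/\ell$. Hence $|\nabla_w^j\Theta|\le C_j\ell^{j+1}$ within distance $1/(2\ell)$ of the range of $w_\tau$. It follows that
$$\|E(\tau w_\tau)\otimes z'^\perp(\cdot-\tau)\|_{\mathcal B}\le C\ell^n\big(1+\big|\log|\tau|\big|\big)\|z'\|_{\mathcal B}. \tag{5}$$
Now $(V\circ z)'=Mz'$, where $M=\nabla V\circ z$ is given by (3). For complex curves near $z$, the integrands remain holomorphic and obey locally uniform bounds of the form (5). This proves analyticity.

Split $M=M_1+M_2$ with a smooth cutoff in $\tau=\alpha-\beta$, so that $M_1$ involves only $|\tau|\le2\varepsilon$ and $M_2$ only $|\tau|\ge\varepsilon$. By (5),
$$\|M_1\|_{\mathcal B}\le C\ell^n\varepsilon^{1/2}\|z'\|_{\mathcal B}.$$
In $M_2$ we may smooth $E$ within distance $\varepsilon/\ell$ of its singularity without changing the integral. Thus $M_2(\alpha)=\Xi(\alpha,z(\alpha))$ for a smooth function $\Xi$ with $\|\Xi\|_{C^j}\le C_j(\ell/\varepsilon)^{j+2}$. Let $\zeta$ be the mean-zero part of $z-(\alpha,0)$. Then $\|\zeta\|_\infty\le C\ell$ and
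$$\|M_2\|_{\mathcal B}\le C(\ell/\varepsilon)^n(1+\|\zeta\|_{\mathcal B}).$$
Take $\varepsilon$ to be a sufficiently negative power of $\ell$, and interpolate $\|\zeta\|_{\mathcal B}$ with a still more negative power. This gives
$$\|M\|_{\mathcal B}\le C\ell^{-1}\|z'\|_{\mathcal B}+C\ell^n.$$
Since $\|M\|_\infty\le C_0$ and $\|z'\|_\infty\le\ell$, the product inequality gives (4). ∎

*Proof of Theorem 1.* The equation $z_t=V\circ z$ is an analytic ODE in $\mathcal O_{\mathcal B}$. By (2),
$$|\partial_t(z(\alpha)-z(\beta))|\le C_0|z(\alpha)-z(\beta)|,$$
which gives the bound on $\ell$. Then (4) and Gronwall's inequality give the bound on $\|z'\|_{\mathcal B}$. On bounded time intervals, $z_t$ is therefore bounded in $\mathcal B^1$ and $\ell$ is bounded. So the solution has a limit in $\mathcal O_{\mathcal B}$ at any finite endpoint, and it is global.

If $z_0$ is analytic, then $\theta\mapsto z_0(\cdot+\theta)$ is an analytic path in $\mathcal O_{\mathcal B}$. By uniqueness, the flow maps it to $\theta\mapsto z(\cdot+\theta,t)$, which is therefore analytic. ∎

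## 3. Arbitrary viscosities and the proof of Theorem 2

Let $\mathcal Hf(x)=\mathrm{pv}\int f(y)(x-y)^{-1}dy$. For $0<\theta<1$, the following classical estimates hold on bounded intervals, for $f$ with fixed compact support.

* **(S1)** If $|k(x,y)|+|x-y||\partial_xk(x,y)|\le|x-y|^{\theta-1}$, then $\|\int k(\cdot,y)\,dy\|_{C^\theta}\le C$.
* **(S2)** $\|\mathcal Hf\|_{C^\theta}\le C\|f\|_{C^\theta}$.
* **(S3)** $\|b\mathcal Hf-\mathcal H(bf)\|_{C^\theta}\le C\|b\|_{C^\theta}\|f\|_{C^{\theta/2}}$.

Here (S2) is Privalov's theorem. For the other two, compare $x$ with $x'$ and split the integral at $|y-x|=2|x-x'|$. The only term not controlled by absolute values occurs in (S3). It is $b(x)-b(x')$ times a truncated Hilbert transform of $f$, and the latter is bounded by $C\|f\|_{C^{\theta/2}}$.

Let $z\in C^{1,\gamma}$ be admissible, and put
$$w=w(\alpha,\beta)=\frac{z(\alpha)-z(\beta)}{\alpha-\beta},\qquad \Lambda=\ell(z)+\|z'\|_{C^\gamma}.$$
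For periodic $f$ define
$$K_zf(\alpha)=\frac2\pi\int_{\mathbb R}\frac{w\otimes w}{|w|^4}f(\beta)\frac{w\times z'(\beta)}{\beta-\alpha}\,d\beta,\qquad \mathcal T_zf(\alpha)=\int_{\mathbb R}\frac{w\otimes w}{|w|^4}f(\beta)\frac{w\times z'(\alpha)}{\alpha-\beta}\,d\beta .$$
All integrals over $\mathbb R$ are symmetric principal values at infinity. They converge because $w=e_1+O(|\alpha-\beta|^{-1})$, so each integrand is a periodic function divided by $\beta$, plus $O(\beta^{-2})$.

**Lemma 5.** The operator $K_z$ is compact on $C^{1,\gamma}$, has norm at most $C\Lambda^n$, and depends analytically on $z$. It annihilates constants, and
$$(K_zf)'=-\frac2\pi\mathcal T_zf'. \tag{6}$$

*Proof.* Let $\phi(\alpha,\beta)$ be a continuous argument of $w$. It is symmetric in $(\alpha,\beta)$, so it can be chosen to tend to $0$ as $|\alpha-\beta|\to\infty$. Put $B(\phi)=\int_0^\phi e_\varphi\otimes e_\varphi\,d\varphi$, where $e_\varphi=(\cos\varphi,\sin\varphi)$. Then
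$$K_zf=\frac2\pi\int\partial_\beta[B(\phi)]f\,d\beta=-\frac2\pi\int B(\phi)f'\,d\beta .$$
So $K_z$ annihilates constants. The derivative
$$\partial_\alpha\phi=\frac{w\times z'(\alpha)}{|w|^2(\alpha-\beta)}$$
is $O(|\alpha-\beta|^{\gamma-1})$ near the diagonal. We may therefore differentiate under the integral, which gives (6). The same bound on $\partial_\beta\phi$ gives $\|K_zf\|_\infty\le C\Lambda^n\|f\|_\infty$.

Next write
$$\frac{w\otimes w}{|w|^4}(w\times v)=\sum_{j=1}^2v_j\kappa_j(w),\qquad\text{so that}\qquad \sum_jz_j'\kappa_j(z')=0.$$
Let $|\alpha|\le2\pi$, and let $\chi(\beta)$ be a cutoff equal to $1$ on $[-3\pi,3\pi]$. The integrals $\int(1-\chi)\kappa_j(w)f(\alpha-\beta)^{-1}d\beta$ have $C^1$ norm at most $C\Lambda^n\|f\|_\infty$. On the support of $\chi$,
$$|w-z'(\beta)|+|\alpha-\beta||\partial_\alpha w|\le C\Lambda|\alpha-\beta|^\gamma .$$
By (S1), replacing $\kappa_j(w)$ by $\kappa_j(z'(\beta))$ there produces an error of $C^\gamma$ norm at most $C\Lambda^n\|f\|_\infty$. What remains of $\mathcal T_zf$ is
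$$\sum_j\Big(z_j'\,\mathcal H\big(\chi\kappa_j(z')f\big)-\mathcal H\big(z_j'\chi\kappa_j(z')f\big)\Big).$$
By (S3), $\|\mathcal T_zf\|_{C^\gamma}\le C\Lambda^n\|f\|_{C^{\gamma/2}}$. Thus $K_z$ maps $C^{1,\gamma/2}$ boundedly into $C^{1,\gamma}$, which gives compactness and the norm bound.

The same estimates hold for complex curves near $z$, with $|w|^2$ read as $w\cdot w$, and (6) persists by analytic continuation. This proves analyticity. ∎

The hydrodynamic double-layer potential is
$$\mathcal Df(x)=\frac1\pi\int_{\mathbb R}\frac{\xi\otimes \xi}{|\xi|^4}f(\beta)\,\big(\xi\times z'(\beta)\big)\,d\beta,\qquad \xi=z(\beta)-x .$$
We use its classical properties for $z,f\in C^{1,\gamma}$ (see [16, 17], and [8] for the periodic setting). With its associated pressure, it solves the homogeneous Stokes system of viscosity one in $\Omega^\pm$. It is locally $H^1$ up to the interface on each side, its traction has no jump, and its traces from $\Omega^\pm$ are $\frac12(\pm f+K_zf)$. These properties are local, since distant parts of the curve contribute a smooth Stokes flow. Also $|\nabla\mathcal Df|\le C/|x_2|$ for large $|x_2|$, so $\nabla\mathcal Df\in L^2(\Omega^\pm)$.

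Consider the equations
$$U=V\circ z+AK_zU,\qquad \mu u=\bar\mu V+(\mu^+-\mu^-)\mathcal DU. \tag{7}$$
If $U$ solves the first and $u$ is defined by the second, then the traces of $\mu u$ are $\bar\mu(1\pm A)U=\mu^\pm U$. So $u$ is continuous, $u\circ z=U$, and $u$ solves the Stokes equations in (1).

Suppose $f=AK_zf$. The same computation shows that $\mu^{-1}(\mu^+-\mu^-)\mathcal Df$ solves the unforced problem and has trace $f$. It is therefore constant, and so $f=AK_zf=0$. By the Fredholm alternative, $I-AK_z$ is invertible on $C^{1,\gamma}$.

*Proof of Theorem 2.* Problem (1) is the analytic ODE
$$z_t=(I-AK_z)^{-1}(V\circ z). \tag{8}$$
This gives local existence, uniqueness and analytic dependence.

By Lemmas 4 and 5 and a Neumann series, there are $c,n$ such that $|A|\Lambda^n\le c$ implies $\|z_t-V\circ z\|_{C^{1,\gamma}}\le1/\Lambda$. While this condition holds,
$$|\partial_t(z(\alpha)-z(\beta))|\le(C_0+1)|z(\alpha)-z(\beta)|,\qquad \|z_t'\|_{C^\gamma}\le C\|z'\|_{C^\gamma}+C\ell^n.$$
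As in the proof of Theorem 1, the solution then continues, and $\Lambda(t)\le C\Lambda(0)^ne^{Ct}$. Since $\Lambda(0)\ge2$, the condition persists up to time $c\log(1/|A|)-C\log\Lambda(0)$. ∎

Equation (8) is invariant under reparametrization and under the reflection $x_1\mapsto-x_1$, $\alpha\mapsto-\alpha$. The reflection $x_2\mapsto-x_2$ changes $A$ to $-A$. From now on we therefore assume $A<0$, and we put
$$\nu=2|A|/\pi\in(0,1).$$

## 4. The strain near a point of symmetry

In this section time is fixed, and the interface is the graph of an even periodic function $h\in C^{1,\gamma}$. Put
$$p=h',\qquad m(x,y)=\frac{h(x)-h(y)}{x-y},\qquad m_0(y)=m(0,y),$$
$$F(x)=\frac d{dx}u(x,h(x)),\qquad G(x)=\frac d{dx}V(x,h(x)).$$
Then $F_1$ is even, while $F_2$, $p$ and $m_0$ are odd. For $j=0,1,2$ define
$$q_j(x,y)=\frac{m^j\,\big(F_1(y)+mF_2(y)\big)}{(1+m^2)^2},\qquad S_j(x)=\mathrm{pv}\int_{\mathbb R}\frac{q_j(x,y)}{x-y}\,dy .$$
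For a graph, $w=(1,m)$. Equations (6) and (7) become
$$F_1=G_1+\nu(pS_0-S_1),\qquad F_2=G_2+\nu(pS_1-S_2). \tag{9}$$

Let $H=h-h(0)$. By (3), the compression rate of $V$ at the point of symmetry is
$$\sigma:=-\partial_1V_1(0,h(0))=\frac1{4\pi}\int_0^\pi\frac{H(y)\sin y}{\cosh H(y)-\cos y}\,p(y)\,dy . \tag{10}$$
For $0<x\le\pi$ define
$$L(x)=2\int_x^\infty q_1(0,y)\frac{dy}y,\qquad s(x)=\sigma-\nu L(x). \tag{11}$$
Both $s$ and $xs'$ are bounded, because $m_0(y)=O(\min\{y^\gamma,y^{-1}\})$. We will show that $F\approx(-s,sp)$. So $s(x)$ is the compression rate at scale $x$.

### 4.1 Scale-invariant norms

For $0<r\le\pi$ let $J_r=[r/2,2r]\cap(0,\pi]$, and set
$$[f]_r=\sup_{x\ne y\in J_r}\frac{|f(x)-f(y)|}{|\log(x/y)|^{1/2}},\qquad \|f\|_r=\sup_{J_r}|f|+[f]_r .$$
This is an algebra norm, equivalent to the $C^{1/2}$ norm of $f(r\,\cdot)$. It satisfies $[f]_r\le C\sup_{J_r}|xf'|$.

Call $W:(0,\pi]\to(0,\infty)$ *slow* if $W(x)\le W(y)\max\{x/y,y/x\}^{1/8}$ for all $x,y$. Extended evenly and periodically, a slow function satisfies
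$$\frac1R\int_{-R}^RW\le CW(r)(R/r)^{1/8}\qquad(R\ge r). \tag{12}$$

Assume that there is a slow function $Q\le4\delta$ such that, for all $r\in(0,\pi]$,
$$\|p\|_r\le C_1Q(r),\qquad m_0(r)\ge Q(r)/C_1,\qquad \sigma\ge\delta^2/C_1. \tag{H}$$
Assume also that $\sup_r\|F\|_r$ is finite; its size will not matter. In this section, constants and the required smallness of $\delta$ depend only on $C_1$. **They do not depend on $\gamma$ or $A$.**

Define the finite, slow function
$$N(r)=\sup_{0<r'\le\pi}\big(\delta^2+\|F_1\|_{r'}+\delta\|F_2\|_{r'}\big)\min\{r/r',r'/r\}^{1/8}.$$

### 4.2 Two estimates

**Lemma 6.** We have $\sigma\lesssim\delta^2$ and
$$\|G_1+\sigma\|_r\lesssim\delta^2r^{1/2},\qquad \|G_2-\sigma p\|_r\lesssim\delta r^{1/2}.$$

*Proof.* By (3),
$$M(x):=\nabla V(x,h(x))=\int_{\mathbb T}E\big(x-y,h(x)-h(y)\big)\otimes(p(y),-1)\,dy .$$
Since $|p|\lesssim\delta$, the components of this kernel satisfy, for $|x-y|\le\pi$,
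$$|E_1|+|x-y|\Big|\frac{dE_1}{dx}\Big|\lesssim\delta,\qquad |E_2|+|x-y|\Big|\frac{dE_2}{dx}\Big|\lesssim1+\big|\log|x-y|\big| .$$
By (S1), $\|M_{11}\|_{C^{1/2}}\lesssim\delta^2$ and $\|M_{12}\|_{C^{1/2}}+\|M_{21}\|_{C^{1/2}}\lesssim\delta$. Moreover $M_{22}=-M_{11}$ and $M_{11}(0)=-\sigma$, and symmetry gives $M_{12}(0)=M_{21}(0)=0$. The lemma follows from $G=(M_{11}+pM_{12},\,M_{21}-pM_{11})$. ∎

**Lemma 7.** For $0<r\le\pi$,
$$\|S_0\|_r\lesssim N(r),\qquad \|S_1+L\|_r\lesssim Q(r)N(r),\qquad \|S_2\|_r\lesssim Q(r)^2N(r).$$

*Proof.* Regard $q_j$ as a function of $m$ and $y$. If $|m|\le\lambda\lesssim\delta$, then
$$|q_j|+\lambda|\partial_mq_j|\lesssim\lambda^jN(y). \tag{13}$$
Recall that $m$ is the average of $p$ between $x$ and $y$, and that $\partial_xm=(p(x)-m)/(x-y)$.

Let $x\in J_r$ and $\bar r=\min\{2r,\pi\}$. Choose a cutoff $\chi$ equal to $1$ on $[r/4,5\bar r/4]$, supported in $[r/8,3\bar r/2]$, with $|\chi'|\lesssim1/r$. We split $S_j$ into three parts.

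*Near part: the integral with weight $\chi(y)$.* Rescale by $r$. On $\operatorname{supp}\chi$, the $C^{1/2}$ norm of $p$ is then $O(Q(r))$, and those of $F_1$ and $\delta F_2$ are $O(N(r))$. Beyond $\pi$ this uses parity and periodicity. Hence $\chi(y)q_j(y,y)$ has $C^{1/2}$ norm $O(Q(r)^jN(r))$. In the rescaled variables, (13) also gives
$$|q_j(x,y)-q_j(y,y)|+|x-y||\partial_xq_j|\lesssim Q(r)^jN(r)|x-y|^{1/2}.$$
By (S1) and (S2), the near part has $\|\cdot\|_r$ norm $O(Q(r)^jN(r))$.

*Middle part: $|y|\le4r$, with weight $1-\chi(y)$.* Here $|x-y|\ge r/4$, so (12) gives $|m|+r|\partial_xm|\lesssim Q(r)$. By (13), the integrand and its $r\partial_x$ derivative are $O(r^{-1}Q(r)^jN(y))$. Applying (12) to $N$ gives the same bound as for the near part.

*Far part: $|y|>4r$.* Put $\lambda=C\min\{\delta,\,Q(r)(|y|/r)^{1/8}\}$. By (12), $|m(x',y)|\le\lambda$ for all $0\le x'\le2r$. Integrating $\partial_xm$ from $0$ to $x$ gives
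$$|m(x,y)-m_0(y)|+r|\partial_xm(x,y)|\lesssim\lambda r/|y| .$$
By (13), the function
$$\frac{q_j(x,y)}{x-y}+\frac{q_j(0,y)}y$$
and its $r\partial_x$ derivative are $O(r|y|^{-2}\lambda^jN(y))$. By (12), their integrals over $R\le|y|\le2R$ are $O\big((r/R)^{5/8}Q(r)^jN(r)\big)$. This is summable over dyadic $R\ge4r$.

Up to an acceptable error, $S_j$ therefore equals $-\int_{|y|>4r}q_j(0,y)\,dy/y$. Since $q_j(0,-y)=(-1)^jq_j(0,y)$, this vanishes for $j=0,2$. For $j=1$ it differs from $-L(x)$ by $2\int_x^{4r}q_1(0,y)\,dy/y$, whose $\|\cdot\|_r$ norm is $O(Q(r)N(r))$. ∎

### 4.3 Amplification of the strain

**Proposition 8.** If $\delta$ is small enough, then $s\ge c\delta^2$ on $(0,\pi]$ and $s(\pi)\le C\delta^2$. Moreover, with $Q$ and $s$ evaluated at $r$,
$$|rs'(r)|\le C\nu Qs,\qquad -rs'(r)\ge c\nu Qs-C\nu\delta^3r^{1/2}, \tag{14}$$
$$\|F_1+s\|_r\le C(Qs+\delta^2r^{1/2}),\qquad \|F_2+pF_1\|_r\le C(Q^2s+\delta r^{1/2}). \tag{15}$$

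*Proof.* Equation (9) and Lemmas 6 and 7 give
$$\|F_1+s\|_r\lesssim QN+\delta^2r^{1/2},\qquad \|F_2+pF_1\|_r\lesssim Q^2N+\delta r^{1/2}. \tag{16}$$
By (11),
$$-rs'(r)=\frac{2\nu m_0}{(1+m_0^2)^2}\,(-F_1-m_0F_2)(r),\qquad\text{so}\qquad |rs'(r)|\lesssim\nu QN. \tag{17}$$
In particular $|s(r')-s(r)|\lesssim\delta N(r)\max\{r/r',r'/r\}^{1/8}$. Applying (16) and (17) at $r'$, we obtain
$$\delta^2+\|F_1\|_{r'}+\delta\|F_2\|_{r'}\lesssim|s(r)|+\delta^2+\delta N(r)\max\{r/r',r'/r\}^{1/8}.$$
Thus $N(r)\lesssim|s(r)|+\delta^2+\delta N(r)$. For small $\delta$ the last term can be absorbed, so
$$N\lesssim|s|+\delta^2. \tag{18}$$

For $y\ge\pi$ we have $|m_0(y)|\lesssim\delta/y$, and hence $|L(\pi)|\lesssim\delta N(\pi)$. Since $\sigma$ is comparable to $\delta^2$, (18) gives $s(\pi)=\sigma+O(\delta^3)$.

Let $(r_1,\pi]$ be the maximal interval on which $s>\sigma/2$. On it $N\lesssim s$, and (16) gives
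$$-F_1-m_0F_2=s+O(\delta s+\delta^2r^{1/2}).$$
Since $m_0$ is comparable to $Q$, (17) yields (14) on this interval. Integrating the second inequality of (14) gives
$$s(r)\ge s(\pi)-C\delta^3\ge3\sigma/4\qquad(r_1<r\le\pi).$$
Therefore $r_1=0$. So $N\lesssim s$ everywhere, and (16) becomes (15). ∎

## 5. Proof of Theorem 3

Write $z=(X,Y)$, and let primes denote $\partial_\alpha$. By uniqueness $X$ is odd and $Y$ is even, so $X(0,t)=0$ and $X(\pi,t)=\pi$. We choose small absolute constants in the order $\eta$, $t_0$, $\delta_0$, $c_0$. In particular we may assume $\gamma\le\eta$.

### Step 1. Qualitative regularity

Let $b(\alpha)=\sin\alpha$ or $b(\alpha)=1-\cos\alpha$, and put $\psi_\varepsilon(\alpha)=\alpha+\varepsilon b(\alpha)$. Then
$$\sin(\psi_\varepsilon/2)=\sin(\alpha/2)\big[\cos(\varepsilon b/2)+\cot(\alpha/2)\sin(\varepsilon b/2)\big].$$
For small $\varepsilon$ the bracket is smooth, periodic and positive. Hence $\varepsilon\mapsto z_0\circ\psi_\varepsilon$ is smooth with values in $C^{1,\gamma}$.

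The solution with this datum is $z(t)\circ\psi_\varepsilon$. By Theorem 2 we may differentiate at $\varepsilon=0$, so $t\mapsto bz'(t)$ is smooth with values in $C^{1,\gamma}$ on $[0,T_*)$. Thus $z''$ exists away from $2\pi\mathbb Z$, and $bz''=(bz')'-b'z'$ is smooth in $t$ with values in $C^\gamma$. This function vanishes at $\alpha=0$, because $b(0)=0$ and $z'$ is continuous. Consequently $t\mapsto z'(t)$ is $C^1$ in the norm
$$\|f\|_\infty+\sup_{0<\alpha\le\pi}\alpha^{1-\gamma}|f'(\alpha)|. \tag{19}$$

### Step 2. The bootstrap assumptions

As long as $X'>0$, the interface is an even graph and (11) defines $s(x,t)$. For $0<\alpha\le\pi$ set
$$\hat s(\alpha,t)=s(X(\alpha,t),t),\qquad \Psi=\int_0^t\hat s\,d\tau,\qquad Q_0=\delta\alpha^\gamma,\qquad Q=Q_0e^{2\Psi}.$$
Since $z_t'=X'\,F\circ X$, we have the exact identities
$$\partial_t(\log X'+\Psi)=(F_1+s)\circ X,\qquad \partial_t(X'Y')=X'^2\,(F_2+pF_1)\circ X, \tag{20}$$
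$$\int_0^tQ\hat s\,d\tau=\tfrac12(Q-Q_0). \tag{21}$$

We claim that, for $0\le t<\min\{T_*,t_0\}$ and all $\alpha\in(0,\pi]$, we have $X'>0$ and
$$Q\le4\delta,\qquad |\alpha\Psi'|+\|\log X'+\Psi\|_\alpha\le\eta,\qquad \|X'Y'-h_0'\|_\alpha\le\eta Q_0(\alpha). \tag{B}$$
Here $\|\cdot\|_\alpha$ is the norm of §4.1, taken in the label variable at scale $\alpha$.

At $t=0$ we have $Q\le2\delta$, and the other two left sides vanish. By (19) and $Y'(0,t)=0$, the best constants in (B) are continuous in time as long as $X'>0$. Also (B) implies $|Y'|\le C\delta X'$. Since $z'\ne0$, this keeps $X'$ positive at any time before $T_*$ up to which (B) holds. It therefore suffices to assume (B) on $[0,t]$ and improve it strictly.

### Step 3. Verification of (H)

By (B), the ratio $X'(\beta)/X'(\alpha)$ lies between $e^{-2\eta}(\beta/\alpha)^\eta$ and $e^{2\eta}(\beta/\alpha)^{-\eta}$ for $\beta\le\alpha$. Integrating in $\beta$ gives
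$$\frac{e^{-2\eta}}{1+\eta}\le\frac X{\alpha X'}\le\frac{e^{2\eta}}{1-\eta}. \tag{22}$$
So $\log\alpha\mapsto\log X$ is bi-Lipschitz with constants close to one. Bounds on the scale-invariant norms by products of slow functions therefore transfer between the variables $\alpha$ and $x=X(\alpha)$, with absolute constants.

Since $|\alpha Q'/Q|\le3\eta$, the function $Q$ is slow as a function of $x$. Also (22) gives $X(\pi/2)\ge1$ and $X'(\pi)=1+O(\eta)$. The latter and (B) show that $Q(\pi)$ is comparable to $\delta$.

We have $p\circ X=(X'Y')X'^{-2}$ and
$$h_0'=\tfrac{1+\gamma}2\,\delta\sin^\gamma(\alpha/2)\cos(\alpha/2).$$
Thus (B) gives $\|p\|_r\le CQ$, with $C$ independent of small $\eta$. Since $h_0'\ge Q_0/3$ on $(0,\pi/2]$ and $h_0'\ge0$ on $(0,\pi]$, it also gives
$$p\ge Q/4\quad(0<x\le1),\qquad p\ge-2\eta Q\quad(1\le x\le\pi). \tag{23}$$
For small $\eta$, averaging (23) gives $m_0\ge cQ$ on $(0,\pi]$.

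The factor multiplying $p$ in (10) is therefore nonnegative. It is at least $c\delta$ on $[1/2,1]$ and at most $C\delta$ on $[1,\pi]$. Hence $\sigma\ge(c-C\eta)\delta^2$.

We now fix $\eta$ small enough. Then (H) holds with an absolute constant $C_1$. By (19), $\sup_r\|F\|_r<\infty$. So Proposition 8 applies throughout $[0,t]$, with absolute constants.

### Step 4. Closing the bootstrap

Since $s>0$, both $\Psi$ and $Q$ increase in time. In particular $Q\ge Q_0$, $X'\le2$, and $\delta X^{1/2}\le CQ_0$. By (B), $\|X'^2\|_\alpha\le CQ_0/Q$. Inserting (15) into (20) gives
$$\|\partial_t(\log X'+\Psi)\|_\alpha\le C(Q\hat s+\delta Q_0),\qquad \|\partial_t(X'Y')\|_\alpha\le CQ_0(Q\hat s+1). \tag{24}$$
By (14) and (22), $|\alpha\hat s'|\le C\nu Q\hat s$. Integrating these bounds in time and using (21), we obtain
$$|\alpha\Psi'|+\|\log X'+\Psi\|_\alpha\le CQ\le C\delta,\qquad \|X'Y'-h_0'\|_\alpha\le C(\delta+t_0)Q_0 . \tag{25}$$
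For small $t_0$ and $\delta_0$, this improves the last two conditions in (B) by a factor of two.

Next, $-\alpha Q'/Q=-\gamma-2\int_0^t\alpha\hat s'\,d\tau$. By (14), (21) and (22),
$$c\nu(Q-Q_0)-C\nu\delta^3-\gamma\ \le\ -\frac{\alpha Q'}Q\ \le\ C_2\nu Q-\gamma, \tag{26}$$
where $C_2$ is absolute.

We have $Q_0\le2\delta$ and $\gamma\le c_0|A|\delta$. For small $\delta_0$ and $c_0$, the left side of (26) is therefore positive wherever $Q\ge3\delta$. So if $Q(\alpha_0,t)\ge3\delta$, then $Q(\alpha,t)\ge3\delta$ for every $\alpha<\alpha_0$. This is impossible: $\Psi(\cdot,t)$ is bounded for $t<T_*$, so $Q(\alpha,t)\to0$ as $\alpha\to0$.

Hence $Q<3\delta$, and (B) holds for all $t<\min\{T_*,t_0\}$.

### Step 5. The lifespan is finite

Divide the second inequality in (14) by $s\ge c\delta^2$, and use (22) and $Q\ge Q_0$. This gives
$$-\alpha\,\partial_\alpha\log\hat s\ge c\nu\delta\alpha^\gamma-C\delta\alpha^{1/2}.$$
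Integrate from $\alpha_*=2^{-1/\gamma}$ to $1$ to get
$$\hat s(\alpha_*,t)\ge c\delta^2e^{c\nu\delta/\gamma}.$$
On the other hand $Q(\alpha_*,t)=\frac\delta2e^{2\Psi(\alpha_*,t)}<3\delta$, so $\Psi(\alpha_*,t)<1$. Therefore
$$\min\{T_*,t_0\}\le C\delta^{-2}e^{-c\nu\delta/\gamma}.$$
By the hypothesis on $\gamma$, the right side is at most $C\delta^{c/c_0-2}$. For small $c_0$ this is less than $t_0$. This proves the bound on $T_*$.

It also shows that (B) holds on all of $[0,T_*)$. In particular the interface remains a graph with $|h_x|\le C\delta$.

### Step 6. The limit has a corner

Let $Q_*(\alpha)=\lim_{t\uparrow T_*}Q(\alpha,t)$, which exists by monotonicity. We claim that
$$Q_*(\alpha)\ge\frac{\gamma}{2C_2\nu}\qquad(0<\alpha\le\pi). \tag{27}$$

Suppose this fails at $\alpha_0$. The upper bound in (26) then gives
$$Q(\alpha,t)\le Q_*(\alpha_0)(\alpha/\alpha_0)^{\gamma/2}\qquad(\alpha\le\alpha_0,\ t<T_*).$$
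So $\int_0^\pi Q\,d\alpha/\alpha$ is bounded uniformly in $t$. Since $|\alpha\partial_\alpha\log\hat s|\le CQ$ and $\hat s(\pi,t)\le C\delta^2$, the functions $\hat s$ and $\Psi$ are uniformly bounded.

Hence $X'\ge c'>0$ and $Q\le C'\alpha^\gamma$, with $c',C'$ independent of $\alpha$ and $t$. By (14), (15) and (25), the function $z_t'=X'\,F\circ X$ then satisfies
$$|z_t'|\le C',\qquad [z_t']_\alpha\le C'\alpha^\gamma .$$
Summing over dyadic scales, and using $\gamma\le1/2$ and parity, shows that $z_t'$ is bounded in $C^\gamma(\mathbb T)$. So is $z'$.

Since $K_z$ annihilates constants, (2), (7) and Lemma 5 now bound $z_t$ in $C^{1,\gamma}$. Thus $z(t)$ converges in $C^{1,\gamma}$ as $t\uparrow T_*$, and the limit is admissible because $X'\ge c'$. By Theorem 2 the solution continues past $T_*$. This contradiction proves (27).

Finally, the right sides of (24) are integrable on $[0,T_*)$ by (21). On compact subsets of $(0,\pi]$, the functions $\Psi(\cdot,t)$ are monotone in $t$, bounded and equicontinuous. Hence $X'$ and $Y'$ converge locally uniformly on $(0,\pi]$, and the limit of $X'$ is positive. They are also uniformly bounded, so $(X,Y-Y(0,t))$ converges uniformly.

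The limit is the graph of an even function $h_*$. It is $C^1$ on $(0,2\pi)$, and $|h_*'|\le C\delta$. By (23) and (27),
$$h_*'(x)\ge\frac{\gamma}{8C_2\nu}\qquad(0<x\le1).$$
This completes the proof of Theorem 3. ∎

The Corollary follows from Theorem 1 when $A=0$ and from Theorem 3 when $A\ne0$.
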